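\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{question}[theorem]{Open Question}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\let\epsilon\varepsilon

\begin{document}

\begin{frontmatter}

\title{On Stably Zero Lyapunov Exponents in Positive Entropy}
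\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether positive entropy of the base is enough to make the Lyapunov
exponents of a typical matrix cocycle nonzero. The answer is no for $\SL(d,\R)$
with $d\geq3$, for $\SL(d,\C)$ with $d\geq 2$, and for every connected semisimple
matrix group whose maximal compact subgroup has finite centre.

For these groups, every transitive Anosov diffeomorphism of a torus has a fully
supported ergodic measure, with entropy as close to maximal as we wish, for which
all exponents vanish on a nonempty open set of analytic or Gevrey cocycles. The
same holds over a full shift for an open set of tuples of matrices.

It follows that local product structure cannot be replaced by large entropy and
full support in Viana's theorem that zero exponents have infinite codimension.
\end{abstract}

\end{frontmatter}

\section{Introduction}

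A linear cocycle assigns a matrix to each point of a dynamical system. Its
Lyapunov exponents measure the growth of the products of these matrices along a
typical orbit. For matrices of determinant one, the products are expected to grow
exponentially unless there is a special reason for them not to, and the reason is
expected to disappear after a small perturbation.

Two lines of work support this expectation. The first uses randomness of the
base. Furstenberg~\cite{Furstenberg} treated independent products, and
Ledrappier~\cite{Ledrappier} extended his criterion to stationary sequences.
Bonatti, G\'omez-Mont and Viana~\cite{BGV} carried these ideas over to hyperbolic
dynamics. Viana~\cite{Viana} then proved that, over a hyperbolic measure with
\emph{local product structure}, the H\"older or smooth cocycles with zero
exponents form a set of infinite codimension. Bessa et al.~\cite{Bessa} extended
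this from the special linear groups to other semisimple groups.

The second line comes from Kotani theory, by which a Schr\"odinger cocycle driven
by any nondeterministic process has a positive exponent at almost every
energy~\cite{Simon}. Avila~\cite{Avila} proved that $\SL(2,\R)$ cocycles with a
positive exponent are dense over every non-periodic base, in all usual regularity
classes, including the Gevrey and analytic ones. Xu~\cite{Xu} did the same for
symplectic and pseudo-unitary groups. The corresponding problem for $\SL(d,\R)$
with $d>2$ is recorded as unsolved in~\cite[Section~1]{Bessa}.

Both lines suggest that density should hold at least when the base is hyperbolic
and has positive entropy. In this paper we show that it does not. Let $G$ be
$\SL(d,\R)$ with $d\geq3$, or any connected semisimple matrix group whose maximal
compact subgroup has finite centre. Given a transitive Anosov diffeomorphism of a
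torus, we find \emph{one} ergodic measure, with full support and almost maximal
entropy, for which \emph{every} cocycle in a nonempty open set has only zero
exponents (Theorem~\ref{torus}). The set is open in the analytic topology and in
every Gevrey topology. We do not obtain openness in $C^l$ or $C^\infty$. However,
the set is large enough to show that the infinite codimension in Viana's theorem
fails for our measures in every class $C^l$ with $l\geq1$ an integer
(Corollary~\ref{codim}).

The closest earlier result known to us is due to Bochi, Bonatti and
D\'iaz~\cite{BBD}. They found open sets of iterated function systems in which
each system has an ergodic measure of positive entropy with zero fibre exponents.
Their measure depends on the system, while ours is fixed before the cocycle is
perturbed.

We cancel errors by averaging over conjugates. This idea comes from quantum
computation, where it is used to approximate inverses of
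gates~\cite{SCHL,BO}. Bouland and Giurgica-Tiron~\cite{BGT} showed that the
conjugating elements may themselves be inexact. Averaging repeats one word many
times, so iterating it destroys all entropy. Our main observation is that the
copies may be different words, provided that they give almost the same product
\emph{as a holomorphic function of the cocycle}. A covering estimate in the
spirit of Kolmogorov and Tikhomirov~\cite{KT} shows that this requirement costs
very little entropy.

Section~\ref{prelim} fixes notation and defines the families of cocycles that we
use. In Section~\ref{loops} we study products along closed paths of a graph. We
prove that every path can be extended to a closed path whose product is close to
the identity for a whole family at once. Section~\ref{measures} contains the
covering estimate and the construction of the measure. In Section~\ref{open} we
apply the construction to tuples of matrices and to cocycles on tori.

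\section{Preliminaries}\label{prelim}

We write $I$ for the identity matrix and $\|\cdot\|$ for the Euclidean operator
norm.

\subsection*{Groups and cocycles}

Throughout, $G\subset\GL(d,\R)$ is a nontrivial connected semisimple Lie group
with Lie algebra $\fg$. After a change of basis we may assume that $G$ is closed
under transposition~\cite{Mostow}. Then $K=G\cap\mathrm{O}(d)$ is a maximal
compact subgroup. It is connected, and we denote its Lie algebra by $\fk$. Our
standing assumption is that
\[
\text{the centre of $K$ is finite.}
\]
It holds for $\SL(n,\R)$ with $n\geq 3$ and for
$\SL(n,\C)\subset\GL(2n,\R)$ with $n\geq2$. It fails for the groups treated
in~\cite{Avila,Xu}.

Let $G_\C\subset\GL(d,\C)$ be the connected group with Lie algebra
$\fg_\C=\fg+i\fg$. Connected semisimple matrix groups are closed and consist of
matrices of determinant one. In particular, an element of $G_\C$ that is close to
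$I$ has its logarithm in $\fg_\C$, and likewise for $G$ and $\fg$.

Let $f$ be a homeomorphism of a compact metric space $X$ with an ergodic
invariant probability measure $\mu$. For a continuous \emph{cocycle}
$A:X\to G$ put
\[
A^n(x)=A(x)A(fx)\cdots A(f^{n-1}x).
\]
The top \emph{Lyapunov exponent} is the almost sure limit of
$\frac1n\log\|A^n(x)\|$. Since $\det A=1$, all exponents vanish when the top one
does. Replacing $A$ by its transpose converts our order of multiplication into
the opposite one, so the results of Section~\ref{open} hold with either
convention.

\subsection*{Shifts and loops}

Fix a finite strongly connected directed multigraph and a vertex $o$. Let
$\Sigma$ be the space of bi-infinite paths, written as sequences of edges, and
let $\sigma$ be the shift. We assume that its topological entropy $h$ is
positive. A \emph{loop} is a finite path from $o$ to $o$. The exponential growth
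rate of the number of loops of length $n$, taken as an upper limit, is $h$. For a
nonempty loop $u$ we denote by $u^\infty\in\Sigma$ the periodic point that has
$u$ in positions $0,\dots,|u|-1$.

We use three standard facts, see~\cite{Walters}: entropy is upper semicontinuous
on the invariant measures of $\Sigma$, it is the average of the entropies of the
ergodic components, and subadditive sequences satisfy Kingman's ergodic theorem.

\subsection*{Families of cocycles}

Let $j$ run through a finite or infinite initial segment of the positive
integers. Fix positive integers $\omega_j$ such that
\begin{equation}\label{weights}
\omega_j\geq c_0(\log j)^\beta\qquad\text{for some $c_0>0$ and $\beta>2$.}
\end{equation}
For $0<\rho\leq1$ and $0\leq t\leq1$ consider the polydisc
\[
B(\rho,t)=\{\xi=(\xi_j)\,|\,\xi_j\in\C,\ |\xi_j|\leq\rho e^{-t\omega_j}\},
\]
and put $D=B(1,0)$. Let $\cP$ be the algebra of matrix-valued functions on $D$
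that are uniform limits of polynomials in finitely many variables. For
$F\in\cP$ we write $\|F\|_B$ for the supremum of $\|F(\xi)\|$ over $\xi\in B$,
and we abbreviate $\|F\|_D$ to $\|F\|$.

A \emph{family} assigns to each $x\in\Sigma$ a function $A(x)=A(x,\cdot)\in\cP$
with values in $G_\C$. The \emph{value} of a nonempty loop $u$ is the function
\[
[u]=A^{|u|}(u^\infty)\in\cP .
\]

\begin{definition}
Let $1/2\leq\theta<1$ and $\eta>0$. A family is \emph{$(\theta,\eta)$-tame} if
the following conditions hold:
\begin{enumerate}[(T1)]
\item $A(x,0)\in K$ and $\|A(x)-A(x,0)\|\leq\eta$ for all $x$.
\item $\|A(x)-A(y)\|\leq\eta\theta^\ell$ whenever $\ell\geq0$ and $x_i=y_i$ for
all $|i|\leq\ell$.
\item For every $g\in K$ there is a nonempty loop $u$ with $\|[u]-g\|\leq\eta$.
\end{enumerate}
\end{definition}

In Sections~\ref{loops} and~\ref{measures} we work with a fixed
$(\theta,\eta)$-tame family. Constants in $O(\cdot)$ depend only on $G$, the
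graph, $\theta$ and the data chosen in Lemma~\ref{average}. We assume that $\eta$
is sufficiently small in terms of the same objects.

\section{Products along loops}\label{loops}

\subsection{Averaging}

The assumption on the centre of $K$ is used only in the following lemma.

\begin{lemma}\label{average}
There are $g_1,\dots,g_r\in K$ and positive integers $n_0,\dots,n_r$ such that
the operator
\[
S(Y)=n_0Y+\sum_{i=1}^r n_i\,g_iYg_i^{-1}
\]
satisfies $\|S(Y)\|\leq\|Y\|/(20r)$ for all $Y\in\fg_\C$.
\end{lemma}
\begin{proof}
We first check that $\Ad(K)$ fixes no nonzero element of $\fg$. The skew and
symmetric parts of a fixed element are fixed. The skew part lies in the centre of
$\fk$, so it is zero. Let $Y$ be the symmetric part, let $Y'\in\fg$ be symmetric,
and put $Z=YY'-Y'Y\in\fk$. Since $Y$ commutes with $\fk$, we have
$\mathrm{tr}\,Z^2=\mathrm{tr}\,(Y'(ZY-YZ))=0$, so $Z=0$. Thus $Y$ is central in
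$\fg$, and $Y=0$.

It follows that the Haar integral of $\Ad(g)$ over $K$ is zero. Let $V$ be the
real span of the operators $\Ad(g)$, $g\in K$. A linear functional on $V$ that is
nonnegative on $\Ad(K)$ has integral zero, so it vanishes identically. Therefore
the convex cone generated by $\Ad(K)$ is all of $V$, and we can write
$-\mathrm{Id}=\sum_{i=1}^r\lambda_i\Ad(g_i)$ with $\lambda_i>0$.

By Dirichlet's theorem on simultaneous approximation there are positive integers
$n_0,\dots,n_r$ with $|n_i-n_0\lambda_i|\leq1/(20r^2)$. Then
$S=\sum_i(n_i-n_0\lambda_i)\Ad(g_i)$, and each $\Ad(g_i)$ is an isometry.
\end{proof}

\begin{example}
For $\SL(2,\C)$ we can take the unit quaternions
$\mathbf i,\mathbf j,\mathbf k$, and for $\SL(3,\R)$ the eleven nontrivial
rotations of a regular tetrahedron. With all $n_i=1$, Schur's lemma gives $S=0$
in both cases.
\end{example}

We fix the data from Lemma~\ref{average} and put $q=n_0+\dots+n_r\geq2$.

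\begin{lemma}\label{contract}
There is $0<\delta<1/10$, depending only on $G$ and these data, with the
following property. Let $s,\alpha,\tau\leq\delta$, let $M\in G_\C$, and let
$P_i,Q_i$ be complex matrices such that
\[
\|M-I\|\leq s,\qquad\|P_i-g_i\|\leq\alpha,\qquad\|P_iQ_i-I\|\leq\tau .
\]
Then the following holds:
\begin{enumerate}[(1)]
\item The product of $M^{n_0}$ and the $r$ matrices $P_iM^{n_i}P_i^{-1}$, in any
order, is within $s/(20r)+O(s(s+\alpha))$ of $I$.
\item $\bigl\|M^{n_0}\prod_{i=1}^rP_iM^{n_i}Q_i-I\bigr\|\leq s/4+O(\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\delta$ is small, then $M=\exp Y$ with $Y\in\fg_\C$ and $Y=M-I+O(s^2)$. Hence
\[
P_iM^{n_i}P_i^{-1}=I+n_i\,g_iYg_i^{-1}+O(s(s+\alpha)).
\]
The product in (1) is therefore $I+S(Y)+O(s(s+\alpha))$, which proves (1). Choose
$\delta$ so small that the bound in (1) is at most $s/4$. Since
$Q_i=P_i^{-1}+O(\tau)$, we obtain (2).
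\end{proof}

\subsection{Concatenation}

The product along a path depends on the edges that surround it. The next lemma,
a finite form of the holonomy estimates of~\cite{BGV}, bounds this dependence
independently of the length of the path.

\begin{lemma}\label{context}
Let $n\geq1$ and $\ell,\ell'\geq0$. If $x,y\in\Sigma$ agree in positions
$-\ell,\dots,n+\ell'-1$, then
\[
A^n(y)=HA^n(x)H',\qquad\|H-I\|=O(\eta\theta^{\ell}),\quad
\|H'-I\|=O(\eta\theta^{\ell'}).
\]
\end{lemma}
\begin{proof}
By (T1), the matrices of the family and their inverses have norm at most
$\lambda=1/(1-\eta)$. As $\eta$ is small, $\lambda^2\theta\leq(1+\theta)/2$.

Let $z\in\Sigma$ agree with $x$ in all positions below $n+\ell'$ and with $y$ in
all positions from $-\ell$ on. Put $U_j=A^j(x)^{-1}A^j(z)$. Then $U_0=I$ and
$U_{j+1}=A(\sigma^jx)^{-1}U_jA(\sigma^jz)$, so (T2) gives
\[
\|U_{j+1}-I\|\leq\lambda^2\|U_j-I\|+\lambda\eta\theta^{n+\ell'-1-j}
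\qquad(0\leq j<n).
\]
Thus $H'=U_n$ satisfies
$\|H'-I\|\leq\lambda\eta\theta^{\ell'}\sum_{i\geq0}(\lambda^2\theta)^i$.

Similarly, put $V_j=A^{n-j}(\sigma^jy)A^{n-j}(\sigma^jz)^{-1}$. Then $V_n=I$ and
\[
\|V_j-I\|\leq\lambda^2\|V_{j+1}-I\|+\lambda\eta\theta^{\ell+j}.
\]
So $H=V_0$ has the required bound, and $A^n(y)=HA^n(z)=HA^n(x)H'$.
\end{proof}

We say that some nonempty loops \emph{match to depth $\ell$} if they have a
common prefix of length $\ell$ and a common suffix of length $\ell$. Any nonempty
loops match to depth $0$.

\begin{corollary}\label{concat}
If the loops $u_1,\dots,u_p$ match to depth $\ell$, then
\[
[u_1\cdots u_p]=\prod_{i=1}^pH_i[u_i]H_i',\qquad
H_i,H_i'=I+O(\eta\theta^\ell).
\]
In particular, if $p=O(1)$, then
$[u_1\cdots u_p]=[u_1]\cdots[u_p]+O(\eta\theta^\ell)$ at every $\xi$ where all
$[u_i]$ have norm at most $2$.
\end{corollary}
\begin{proof}
In $(u_1\cdots u_p)^\infty$, the loop $u_i$ has the same $\ell$ edges on either
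side as it has in $u_i^\infty$. Apply Lemma~\ref{context}.
\end{proof}

\subsection{Approximate inverses}

To obtain a measure with full support, we must allow every path to occur. Along a
long path the product can be very large for some parameters, and cancelling it
takes high precision. We first construct pairs of loops whose values are inverse
to each other with any desired precision.

\begin{lemma}\label{pairs}
There are loops $a_i^{(k)},b_i^{(k)}$, for $1\leq i\leq r$ and $k\geq0$, such
that the $2r$ loops of level $k$ match to depth $k$ and
\[
\bigl\|[a_i^{(k)}]-g_i\bigr\|=O(\eta),\qquad
\bigl\|[a_i^{(k)}][b_i^{(k)}]-I\bigr\|=O(\eta\theta^k).
\]
\end{lemma}
\begin{proof}
Obtain $a_i^{(0)}$ and $b_i^{(0)}$ by applying (T3) to $g_i$ and $g_i^{-1}$.
Suppose that the loops $a_i,b_i$ of level $k$ are given. Put
\[
c=a_1b_1\cdots a_rb_r,\qquad f_i=a_ic^{n_i}b_i,\qquad
w=f_1\cdots f_r\,c^{n_0-1}.
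\]
Moving the factor $f_i$ to the front of $w$ gives a loop that begins with $a_i$.
Write this loop as $a_ib_i'$, and define
\[
a_i^{(k+1)}=wa_iw,\qquad b_i^{(k+1)}=wb_i'w.
\]
The minimal length increases with the level, so $|w|\geq k+1$ and the new loops
match to depth $k+1$.

Let $P_i=[a_i]$ and $Q_i=[b_i]$, and put
\[
\alpha_k=\max_i\|P_i-g_i\|,\qquad e_k=\max_i\|P_iQ_i-I\|.
\]
Assume for now that these numbers are small. Let $M,W,Q_i'$ be the functions
obtained from the words $c,w,b_i'$ by substituting $P_j$ for $a_j$ and $Q_j$ for
$b_j$. Then $M$ takes values in $G_\C$ and $\|M-I\|\leq re_k+O(e_k^2)$.

Both $W$ and $P_iQ_i'$ are products, in some order, of the factors
\[
M^{n_0-1},\qquad P_jM^{n_j}P_j^{-1},\qquad P_jQ_j\qquad(1\leq j\leq r).
\]
Each factor is $I+O(e_k)$, so the factors commute up to $O(e_k^2)$. The factors
$P_jQ_j$ together supply one more copy of $M$. By Lemma~\ref{contract}(1), both
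$W$ and $P_iQ_i'$ are within $e_k/20+O(e_k(e_k+\alpha_k))$ of $I$.

Corollary~\ref{concat} gives
\begin{align*}
[a_i^{(k+1)}]&=WP_iW+O(\eta\theta^k),\\
[a_i^{(k+1)}][b_i^{(k+1)}]&=W\,(P_iW^2P_i^{-1})\,(P_iQ_i')\,W+O(\eta\theta^k).
\end{align*}
So there is a constant $C\geq1$ such that
\begin{align*}
e_{k+1}&\leq e_k/4+Ce_k(e_k+\alpha_k)+C\eta\theta^k,\\
\alpha_{k+1}&\leq\alpha_k+Ce_k+C\eta\theta^k.
\end{align*}
We have $e_0\leq3\eta$, $\alpha_0\leq\eta$ and $\theta\geq1/2$. For small $\eta$,
induction now gives
\[
e_k\leq6C\eta\theta^k,\qquad
\alpha_k\leq\eta+7C^2\eta\sum_{j<k}\theta^j.
\]
Indeed, these bounds keep $e_k$ and $\alpha_k$ small and make
$C(e_k+\alpha_k)\leq1/12$, so that
$e_{k+1}\leq3C\eta\theta^k\leq 6C\eta\theta^{k+1}$.
\end{proof}

We can now cancel an arbitrary path.

\begin{theorem}\label{cancel}
Every finite path is contained in a loop $\gamma$ with $\|[\gamma]-I\|\leq\eta$.
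\end{theorem}
\begin{proof}
The uniformly bounded sequences of functions $D\to G_\C$ form a group, because
all determinants are one. We identify two sequences if their difference tends to
zero uniformly, and work in the quotient group. The distance between the class of
$(F_k)$ and a matrix $g$ means $\limsup_k\|F_k-g\|$.

Call a sequence of loops $(w_k)$ \emph{good} if $([w_k])$ is bounded and there
are $\ell_k\to\infty$ such that $w_k$ and all $a_i^{(k)},b_i^{(k)}$ match to depth
$\ell_k$. By Corollary~\ref{concat}, the classes of the values of good sequences
form a semigroup $\cS$. With $z_k=a_1^{(k)}b_1^{(k)}$ we have $[z_k]\to I$, so
$\cS$ contains the identity. Let
\[
\cS^\times=\{F\in\cS\,|\,F^{-1}\in\cS\}.
\]
This is a group. If $F,F'\in\cS$ and $FF'\in\cS^\times$, then $F\in\cS^\times$,
since $F^{-1}=F'(FF')^{-1}$.

For a loop $w$, the sequence $(z_kwz_k)$ is good. Denote the class of its values
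by $\Psi_w$. We prove in three steps that every $\Psi_w$ belongs to $\cS^\times$.

\medskip\noindent
\emph{Step 1: If $F\in\cS$ is within $\delta/2$ of $I$, then $F\in\cS^\times$.}
Let $F$ come from a good sequence $(w_k)$. Put $w_{k,0}=w_k$ and
\[
w_{k,j+1}=w_{k,j}^{\,n_0}\prod_{i=1}^ra_i^{(k)}\,w_{k,j}^{\,n_i}\,b_i^{(k)}.
\]
These loops begin with $w_k$ and end with $w_k$ or $b_r^{(k)}$. So they match the
loops $a_i^{(k)},b_i^{(k)}$ to depth $\ell_k$. Let $s_{k,j}=\|[w_{k,j}]-I\|$. By
Lemma~\ref{contract}(2), Corollary~\ref{concat} and Lemma~\ref{pairs}, there are
$\tau_k\to0$ such that $s_{k,j}\leq\delta$ implies
$s_{k,j+1}\leq s_{k,j}/4+\tau_k$. For large $k$ this gives
$s_{k,k}\leq4^{-k}\delta+2\tau_k$, so $[w_{k,k}]\to I$.

For $k\geq1$ write $w_{k,k}=w_kv_k$. The loop $v_k$ begins with $w_k$ or
$a_1^{(k)}$ and ends with $b_r^{(k)}$. Its values are bounded by the product
formula of Corollary~\ref{concat}, because $[w_kv_k]$ and $[w_k]^{-1}$ are
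bounded. Thus $(v_k)$ is good and represents $F^{-1}$.

\medskip\noindent
\emph{Step 2: If $F\in\cS$ is within $\delta/4$ of some $g\in K$, then
$F\in\cS^\times$.}
Let $u$ be a loop given by (T3) for $g^{-1}$. Then $\Psi_u$ is within $O(\eta)$
of $g^{-1}$, so $F\Psi_u$ is within $\delta/2$ of $I$. By Step~1 we have
$F\Psi_u\in\cS^\times$, and hence $F\in\cS^\times$.

\medskip\noindent
\emph{Step 3: $\Psi_w\in\cS^\times$ for every loop $w$.}
Fix a shortest path from each vertex to $o$. For a path $p$ that starts at $o$,
let $\hat p$ be the loop obtained by appending the chosen path from its endpoint.
If $p$ is a loop, then $\hat p=p$. We prove $\Psi_{\hat p}\in\cS^\times$ by
induction on $|p|$. For the empty path, $\Psi_{\hat p}$ is the identity.

Let $p'$ extend $p$ by one edge. Then $\hat p=pv$ and $\hat p'=pv'$ with
$|v|,|v'|=O(1)$. The points $(z_kpvz_k)^\infty$ and $(z_kpv'z_k)^\infty$ agree in
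positions $-|z_k|,\dots,|z_kp|-1$. By Lemma~\ref{context},
\[
[z_kpvz_k]=X_kY_k,\qquad[z_kpv'z_k]=H_kX_kH_k'Y_k',
\]
where $H_k\to I$ and $H_k'=I+O(\eta)$. Here $X_k$ and $Y_k$ are the products
along $z_kp$ and $vz_k$ in the first point, and $Y_k'$ is the product along
$v'z_k$ in the second.

The product along any occurrence of $z_k$ is $I+O(\eta)$. In particular, $(X_k)$
is bounded. By (T1) and (T2), each $A(x)$ is within $2\eta$ of an element of $K$
that depends only on the edge $x_0$. So $Y_k$ and $Y_k'$ are within $O(\eta)$ of
elements of $K$ that do not depend on $k$. The constants in these estimates do
not depend on $p$.

The class $\Psi_{\hat p}^{-1}\Psi_{\hat p'}$ is represented by
$(Y_k^{-1}H_k'Y_k')$, so it is within $O(\eta)$ of an element of $K$. It belongs
to $\cS$ by the induction hypothesis, and so to $\cS^\times$ by Step~2. Hence
$\Psi_{\hat p'}\in\cS^\times$.

\medskip
Finally, any finite path is contained in a loop $w$. By Step~3 there is a good
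sequence $(v_k)$ with $[z_kwz_kv_k]\to I$. Take $\gamma=z_kwz_kv_k$ with $k$
large.
\end{proof}

\section{Measures with zero exponents}\label{measures}

\subsection{Counting bounded functions}

We will sort long loops into classes according to their values. If the values are
bounded on one polydisc, then few classes are needed on a slightly smaller one.

Give the variable $\xi_j$ the weight $\omega_j$, and let $N(T)$ be the number of
monomials of total weight less than $T$. It is finite by~(\ref{weights}). The
proof of the next lemma uses the classical linear method for approximating
bounded analytic functions, see~\cite{Babenko,KT}.

\begin{lemma}\label{cover}
Let $0\leq t<t'\leq1$ and $T=\lceil\log(4/\eta)/(t'-t)\rceil$. For every $\rho$,
the set of all $F\in\cP$ with $\|F\|_{B(\rho,t)}\leq1$ can be divided into at
most
\[
(1+16/\eta)^{2d^2N(T)}
\]
classes of diameter at most $\eta$ with respect to $\|\cdot\|_{B(\rho,t')}$.
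\end{lemma}
\begin{proof}
Let $V$ be the space of matrix polynomials whose monomials have weight less than
$T$, with the norm $\|\cdot\|_{B(\rho,t')}$. Its real dimension is $2d^2N(T)$.
Put $s=e^{-(t'-t)}$. For a polynomial $F$, let $F_n$ be its part of weight $n$,
and define
\[
\Pi F=\sum_{n<T}\bigl(1-s^{2(T-n)}\bigr)F_n\in V.
\]

If $\xi\in B(\rho,t')$ and $|\zeta|=1$, then the point $\xi(\zeta)$ with
coordinates $(\zeta/s)^{\omega_j}\xi_j$ lies in $B(\rho,t)$, and
$F(\xi(\zeta))=\sum_nF_n(\xi)s^{-n}\zeta^n$. The Poisson kernel
$P(\zeta)=\sum_{n\in\mathbb Z}s^{|n|}\zeta^n$ is positive and has mean one.
Integrating against the normalized length on the unit circle, we get
\[
s^T\int F(\xi(\zeta))\,\zeta^{-T}P(\zeta)
=\sum_nF_n(\xi)\,s^{T-n+|n-T|}=F(\xi)-\Pi F(\xi).
\]
Therefore
\[
\|F-\Pi F\|_{B(\rho,t')}\leq s^T\|F\|_{B(\rho,t)}
\leq\frac\eta4\,\|F\|_{B(\rho,t)}.
\]
By continuity, $\Pi$ extends to $\cP$ with the same bound.

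So every $F$ in our set is within $\eta/4$ of the ball of radius $2$ in $V$. By
comparison of volumes, this ball is covered by at most $(1+16/\eta)^{\dim V}$
balls of radius $\eta/4$. Every $F$ is within $\eta/2$ of one of their centres,
which gives the classes.
\end{proof}

We will shrink the polydisc infinitely many times, so the steps must be summable.
This is where we need $\beta>2$. Choose $1<b<a<\beta-1$, and define
$0=t_0<t_1<\cdots$ by
\[
t_{k+1}-t_k=\frac{c_1}{(k+2)\log^b(k+2)},
\]
with $c_1$ chosen so that $t_k\to1$. Let $e^{m_k}$ be the bound of
Lemma~\ref{cover} for $t=t_k$ and $t'=t_{k+1}$. It does not depend on $\rho$.

\begin{lemma}\label{cost}
The sum $\sum_kq^{-k}m_k$ is finite.
\end{lemma}
\begin{proof}
The number $m_k$ is a constant multiple of $N(T_k)$, where $T_k$ is at most a
constant multiple of $k\log^bk$ for $k\geq3$. It is enough to prove that
$\log N(T_k)=o(k)$. Put $\tau=(\log k)^{-a}\leq 1$. We have
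\[
N(T_k)\leq e^{\tau T_k}\prod_j(1-e^{-\tau\omega_j})^{-1},
\]
and so
\[
\log N(T_k)\leq\tau T_k+\frac2\tau\sum_je^{-\tau\omega_j}.
\]
The first term is $o(k)$, because $a>b$. If $c_0\tau(\log j)^{\beta-1}\geq2$,
then $e^{-\tau\omega_j}\leq j^{-2}$ by~(\ref{weights}). The number of remaining
indices $j$ is at most
\[
\exp\Bigl(\bigl(2(\log k)^a/c_0\bigr)^{1/(\beta-1)}\Bigr)=k^{o(1)},
\]
because $a<\beta-1$. Hence the second term is at most $k^{o(1)}$.
\end{proof}

\subsection{The construction}

We now have all the tools for the main result of this section.

\begin{theorem}\label{main}
There is $\eta_0>0$, depending only on $G$, the graph and $\theta$, with the
following property. For every $(\theta,\eta)$-tame family with $\eta\leq\eta_0$
and every $\epsilon>0$, there are $\rho>0$ and an ergodic measure $\nu$ on
$\Sigma$ such that:
\begin{enumerate}[(1)]
\item The support of $\nu$ is $\Sigma$.
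\item The entropy of $\nu$ is greater than $h-\epsilon$.
\item For $\nu$-almost every $x$,
\[
\lim_{n\to\infty}\frac1n\log\|A^n(x)\|_{B(\rho,1)}=0.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $a_i,b_i$ be loops given by (T3) for $g_i,g_i^{-1}$. Apply
Theorem~\ref{cancel} to every finite path and list the resulting loops as
$\gamma_0,\gamma_1,\dots$, inserting empty words into the list so that
$|\gamma_k|\leq k$. By (T3) and compactness, there is also a finite set
$\mathcal N$ of loops such that every element of $K$ is within $2\eta$ of the
value of one of them.

Write $B_k=B(\rho,t_k)$, where $\rho$ will be chosen shortly. We construct sets
$\cW_k$ of loops of a common length $L_k$ such that
\begin{equation}\label{invariant}
\|[w]-I\|_{B_k}\leq\delta\qquad\text{for all }w\in\cW_k.
\end{equation}

\medskip\noindent
\emph{The first level.}
Let $L$ be a large integer. For each loop $v$ of length $L$ we have
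$[v](0)\in K$, so there is $u\in\mathcal N$ with $[vu](0)=I+O(\eta)$. One and the
same $u$ works for at least a fraction $1/|\mathcal N|$ of these loops. Let
$\cW_0$ consist of the corresponding loops $vu$. Every $F\in\cP$ satisfies
$\|F-F(0)\|_{B(\rho,0)}\to0$ as $\rho\to0$. So, once $L$ is fixed, we can choose
$\rho$ such that (\ref{invariant}) holds for $k=0$.

\medskip\noindent
\emph{The induction step.}
Apply Lemma~\ref{cover} to the functions $[w]-I$ with $w\in\cW_k$, and let
$\cV_k\subset\cW_k$ be a largest class. Then $|\cV_k|\geq e^{-m_k}|\cW_k|$, and
the values of any two loops in $\cV_k$ differ by at most $\eta$ on $B_{k+1}$. Let
$\cW_{k+1}$ be the set of all loops of the form
\begin{equation}\label{block}
\gamma_k\;v_{0,1}\cdots v_{0,n_0}\;
\prod_{i=1}^r\bigl(a_i\,v_{i,1}\cdots v_{i,n_i}\,b_i\bigr),
\end{equation}
where the $q$ loops $v_{i,j}$ are chosen freely from $\cV_k$.

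Fix $\xi\in B_{k+1}$, and let $M$ be the value at $\xi$ of one member of $\cV_k$.
By Corollary~\ref{concat} with $\ell=0$, the value of (\ref{block}) at $\xi$ is
\[
M^{n_0}\prod_{i=1}^r[a_i](\xi)\,M^{n_i}\,[b_i](\xi)+O(\eta).
\]
By Lemma~\ref{contract}(2), this is within $\delta/4+O(\eta)\leq\delta$ of $I$.
So (\ref{invariant}) holds for $k+1$.

\medskip\noindent
\emph{Counting the loops.}
We have
\[
\log|\cW_{k+1}|\geq q\,(\log|\cW_k|-m_k),\qquad
L_{k+1}=qL_k+|\gamma_k|+\sum_{i=1}^r|a_ib_i|.
\]
By Lemma~\ref{cost} and the bound $|\gamma_k|\leq k$, there are constants
$C_1,C_2$, independent of $L$ and $\rho$, such that
\[
q^{-k}\log|\cW_k|\geq\log|\cW_0|-C_1,\qquad q^{-k}L_k\leq L_0+C_2.
\]
The upper limit of $\log|\cW_0|/L_0$ as $L\to\infty$ is $h$. We can therefore fix
$L$, and then $\rho$, so that
\begin{equation}\label{rate}
\frac{\log|\cW_k|}{L_k}\geq h-\frac\epsilon2\qquad\text{for all }k.
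\end{equation}

For $j\leq k$, a loop in $\cW_k$ consists of $q^{k-j}$ loops from $\cW_j$ and
some extra edges. The sequence $q^{-k}L_k$ increases to a finite limit $L_*$. So
the proportion of extra edges is at most
\[
\epsilon_j=1-q^{-j}L_j/L_*,
\]
which tends to zero.

\medskip\noindent
\emph{The limit measure.}
Concatenate independent, uniformly chosen members of $\cW_k$, and shift the
result by a uniformly chosen number in $\{0,\dots,L_k-1\}$. This defines an
invariant measure $\mu_k$ with entropy $\log|\cW_k|/L_k$. Let $\mu$ be a weak
limit of a subsequence. By (\ref{rate}) and upper semicontinuity, the entropy of
$\mu$ is at least $h-\epsilon/2$.

The functions $\varphi_n(x)=\log\|A^n(x)\|_{B(\rho,1)}$ are continuous and
nonnegative, and they form a subadditive sequence. On $B(\rho,1)$, the matrix of
a single edge has norm at most $2$. So does the product along any occurrence of a
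loop from $\cW_j$, by (\ref{invariant}) and Lemma~\ref{context}.

Let $k\geq j$. Under $\mu_k$, a window of length $n$ splits into at most $n/L_j$
complete loops from $\cW_j$, at most $2L_j$ edges from incomplete ones, and on
average at most $n\epsilon_j$ extra edges. Hence
\[
\frac1n\int\varphi_n\,d\mu_k\leq
\Bigl(\frac1{L_j}+\frac{2L_j}n+\epsilon_j\Bigr)\log2 .
\]
The same bound holds for $\mu$. Let first $n$ and then $j$ tend to infinity. By
Kingman's theorem, $\varphi_n/n\to0$ holds $\mu$-almost everywhere. So almost
every ergodic component of $\mu$ satisfies (3).

Let $E_j$ be the set of sequences in which position $0$ lies inside an occurrence
of a loop from $\cW_j$. This set is closed and open, and
$\mu_k(E_j)\geq1-\epsilon_j$ for $k\geq j$. Thus $\mu(E_j)\to1$. It follows that
almost every ergodic component gives positive measure to $E_j$ for infinitely
many $j$. Every loop in $\cW_j$ contains $\gamma_0,\dots,\gamma_{j-1}$, so such a
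component gives positive measure to every finite path. This is (1).

Finally, the components with entropy greater than $h-\epsilon$ form a set of
positive measure. Choose $\nu$ among them so that (1) and (3) hold.
\end{proof}

\section{Open sets of cocycles}\label{open}

\subsection{Tuples of matrices}

A tuple $(A_1,\dots,A_m)\in G^m$ defines the cocycle $x\mapsto A_{x_0}$ over the
full shift on $m$ letters.

\begin{theorem}\label{tuples}
Let $m\geq2$, and let $U_1,\dots,U_m\in K$ generate a dense subgroup of $K$. For
every $\epsilon>0$ there are a neighbourhood $\cU\subset G^m$ of
$(U_1,\dots,U_m)$ and a fully supported ergodic measure $\nu$ on the full shift,
with entropy greater than $\log m-\epsilon$, such that all Lyapunov exponents of
every tuple in $\cU$ with respect to $\nu$ are zero.
\end{theorem}
\begin{proof}
Take the graph with one vertex and $m$ edges, and let $\theta=1/2$. Choose a
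basis $(Y_\alpha)$ of $\fg$. We use finitely many variables $\xi_{i,\alpha}$, all
of weight one, and put
\[
A(x,\xi)=\exp\Bigl(s\sum_\alpha\xi_{x_0,\alpha}Y_\alpha\Bigr)U_{x_0}.
\]
Condition (T2) is trivial. A closed subsemigroup of a compact group is a group,
so finitely many products of the $U_i$ form an $(\eta_0/2)$-dense subset of $K$.
Hence (T1) and (T3) hold with $\eta=\eta_0$ when $s>0$ is small. Apply
Theorem~\ref{main}. The real points of $B(\rho,1)$ give a neighbourhood of
$(U_1,\dots,U_m)$ in $G^m$.
\end{proof}

\begin{remark}
A connected semisimple Lie group has a dense subgroup with two
generators~\cite{Kuranishi}, so the theorem applies to every $m\geq2$. For
example, there is a stationary ergodic binary process of entropy greater than
$0.99$ bits, in which every word has positive probability, along which all pairs
from a nonempty open subset of $\SL(3,\R)^2$ have zero exponents.
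\end{remark}

\subsection{Cocycles on a torus}

Fix $\beta>2$, and for $n\in\mathbb Z^m$ put
\[
\Omega(n)=\bigl(\log(e^\beta+|n|)\bigr)^\beta.
\]
This is a positive, increasing and concave function of $|n|$, so
$\Omega(n+n')\leq\Omega(n)+\Omega(n')$. The matrix-valued functions $F$ on $\T^m$
with
\[
\|F\|_\beta=\sum_n\|\widehat F(n)\|\,e^{\Omega(n)}<\infty
\]
therefore form a Banach algebra. Let $\cC_\beta$ be its closed subset of
$G$-valued functions.

The members of $\cC_\beta$ are $C^\infty$. The Fourier coefficients of a Gevrey
function decay like $\exp(-c|n|^\kappa)$ with $c,\kappa>0$. So every space of
Gevrey or analytic cocycles is continuously included in $\cC_\beta$.

\begin{theorem}\label{torus}
Let $f$ be a transitive Anosov diffeomorphism of $\T^m$, and let $\epsilon>0$.
There are an ergodic $f$-invariant measure $\mu$ and an open set
$\cU\subset\cC_\beta$ such that:
\begin{enumerate}[(1)]
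\item The support of $\mu$ is $\T^m$, and
$h_\mu(f)>h_{\mathrm{top}}(f)-\epsilon$.
\item All Lyapunov exponents of every $A\in\cU$ with respect to $\mu$ are zero.
\item The set $\cU$ contains the exponential of a trigonometric polynomial. So it
meets every space of Gevrey or analytic cocycles in a nonempty open set.
\end{enumerate}
Moreover, $\cU$ can be chosen inside any given neighbourhood of the constant
cocycle $I$.
\end{theorem}
\begin{proof}
A Markov partition~\cite{Bowen70,Bowen75} gives a strongly connected graph and a
boundedly finite-to-one surjection $\pi:\Sigma\to\T^m$ with
$\pi\circ\sigma=f\circ\pi$. There are $C_\pi$ and $\theta\in[1/2,1)$ such that the
distance between $\pi x$ and $\pi y$ is at most $C_\pi\theta^\ell$ whenever
$x_i=y_i$ for $|i|\leq\ell$. Being finite-to-one, $\pi$ preserves the entropy of
invariant measures, and $h=h_{\mathrm{top}}(f)>0$. Let $\eta=\eta_0$ be as in
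Theorem~\ref{main}.

We first choose the centre of $\cU$. Take a finite $(\eta/2)$-dense subset of
$K$, and write each of its elements as $g=\exp Y_g$ with $Y_g\in\fk$. Infinitely
many periodic orbits of $\sigma$ pass through $o$. So we can choose loops $u_g$
such that the points $\pi(u_g^\infty)$ lie on pairwise distinct periodic orbits
of $f$. By interpolation, there is a trigonometric polynomial $Y:\T^m\to\fk$ that
equals $Y_g$ on the orbit belonging to $g$. For a common multiple $p$ of the
lengths $|u_g|$, put
\[
A_*=\exp(Y/p).
\]
This cocycle takes values in $K$. Its product over $p$ steps along the orbit
belonging to $g$ is exactly $g$. As $p\to\infty$, we have $A_*\to I$ in
$\cC_\beta$, and hence in $C^1$. Fix $p$ so large that $A_*$ lies in the interior
of the given neighbourhood of $I$ and has Lipschitz constant less than
$\eta/(2C_\pi)$.

Next we define a family. Let $(Y_\alpha)$ be a basis of $\fg$. List the nonzero
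functions
\[
\cos(2\pi n\cdot y)\,Y_\alpha,\qquad\sin(2\pi n\cdot y)\,Y_\alpha,
\]
with $n$ taken up to sign, as $\psi_1,\psi_2,\dots$ in order of nondecreasing
$|n|$. Let $n(j)$ be the frequency of $\psi_j$, and put
$\omega_j=\lfloor\Omega(n(j))/2\rfloor\geq1$. Since $j$ is at most a constant
multiple of $(1+|n(j)|)^m$, these weights satisfy~(\ref{weights}). We also have
$\sum_je^{-\omega_j}\|\psi_j\|_{C^1}<\infty$. Put
\[
A(x,\xi)=\exp\Bigl(s\sum_j\xi_je^{-\omega_j}\psi_j(\pi x)\Bigr)A_*(\pi x).
\]
As $s\to0$, the first factor tends to $I$ in the $C^1$ norm on $\T^m$, uniformly
in $\xi\in D$. So the family is $(\theta,\eta)$-tame for some $s>0$. Take $\rho$
and $\nu$ from Theorem~\ref{main}, and let $\mu=\pi_*\nu$. Then $\mu$ is ergodic
and satisfies (1).

It remains to show that all cocycles near $A_*$ occur in the family. Let
$A'\in\cC_\beta$ be close to $A_*$. The power series of the logarithm defines
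$Z=\log(A'A_*^{-1})$ in the Banach algebra. The function $Z$ takes values in
$\fg$, and $\|Z\|_\beta\to0$ as $A'\to A_*$. Write $Z=\sum_jc_j\psi_j$. For a
constant $C$ depending only on the basis $(Y_\alpha)$, we have
\[
|c_j|\leq C\|Z\|_\beta\,e^{-\Omega(n(j))}\leq C\|Z\|_\beta\,e^{-2\omega_j}.
\]
If $C\|Z\|_\beta\leq s\rho$, then the numbers $\xi_j=c_je^{\omega_j}/s$ define a
point $\xi\in B(\rho,1)$, and $A'(\pi x)=A(x,\xi)$. By Theorem~\ref{main}(3), the
exponents of $A'$ vanish. So we can take for $\cU$ a small open ball around
$A_*$.
\end{proof}

For $G=\SL(2,\R)$, Avila's theorem~\cite[Theorem~1]{Avila} rules out such an open
set. So the assumption on the centre of $K$ cannot be omitted.

We finish by comparing Theorem~\ref{torus} with Viana's theorem. Let $f$ be a
smooth diffeomorphism with a non-atomic ergodic hyperbolic measure that has local
product structure. By~\cite[Theorem~A]{Viana}, the $C^l$ cocycles in $\SL(d,\R)$
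or $\SL(d,\C)$ with zero exponents are then locally contained in finite unions of
submanifolds of arbitrarily large codimension. Every invariant measure of an
Anosov diffeomorphism is hyperbolic, but for our measures this conclusion fails.

\begin{corollary}\label{codim}
Let $f$ and $\mu$ be as in Theorem~\ref{torus}, and let $l\geq1$ be an integer.
The cocycles in $C^l(\T^m,G)$ whose exponents all vanish cannot be covered by
countably many $C^1$ submanifolds of positive codimension.
\end{corollary}
\begin{proof}
Suppose that they can. Each submanifold is locally contained in the zero set of a
real $C^1$ submersion $\Phi$, defined on an open subset of $C^l(\T^m,G)$. Since
$\cC_\beta$ is separable, countably many such zero sets cover $\cU$. Each of them
meets $\cU$ in a locally closed set. By Baire's theorem, one of them contains a
neighbourhood in $\cC_\beta$ of some $A\in\cU$.

Then $\Phi(\exp(tZ)A)=0$ for every trigonometric polynomial $Z:\T^m\to\fg$ and
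all small real $t$. These polynomials are dense in $C^l(\T^m,\fg)$, so the
derivative of $\Phi$ at $A$ is zero. This is impossible for a submersion.
\end{proof}

\section{Conclusions}

We have shown that large entropy, full support and uniform hyperbolicity of the
base do not make nonzero Lyapunov exponents dense among analytic or Gevrey
cocycles, or among tuples of matrices. This applies to all connected semisimple
matrix groups whose maximal compact subgroup has finite centre. For $\SL(d,\R)$
with $d\geq3$, the density theorem of~\cite{Avila} therefore has no analogue even
over such bases.

Our method stops short of $C^\infty$. The Fourier decay of finitely
differentiable functions corresponds to $\beta=1$, while Lemma~\ref{cost} needs
$\beta>2$. This leaves the first of the following problems.

\begin{question}
Let $\mu$ be an ergodic measure of positive entropy for an Anosov diffeomorphism,
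and let $d\geq3$. Are the cocycles with a positive exponent dense in
$C^\infty(\T^m,\SL(d,\R))$?
\end{question}

\begin{question}
Can the measures in Theorems~\ref{tuples} and~\ref{torus} be chosen isomorphic to
Bernoulli shifts?
\end{question}

\begin{question}
Is there a smooth diffeomorphism that is ergodic with respect to volume and has a
nonempty open set of analytic $\SL(3,\R)$ cocycles with zero exponents?
\end{question}

\end{document}
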